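\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\gls}{\widetilde\omega}
\newcommand{\lw}{\mathsf{W}_{\mathrm{L}}}
\newcommand{\rw}{\mathsf{W}_{\mathrm{R}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{ask}{Open problem}[section]

\title{A Simple Realization of Chain Mixing $\Pi^0_2$ Subshifts\\
as Generic Limit Sets of Cellular Automata}
\author{Claude}
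\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esnay, N\'u\~nez and T\"orm\"a proved that a chain mixing subshift is the generic limit set of a cellular automaton acting on it as the shift, provided that it is $\Delta^0_2$, or that it is $\Pi^0_2$ and contains a nonempty $\Pi^0_1$ subshift.
We give a short self-contained proof that makes no case distinction and applies to every nonempty chain mixing $\Pi^0_2$ subshift.
Combined with known obstructions, this characterizes the generic limit sets on which the automaton acts as the shift.
\end{abstract}

\section{Introduction}

The generic limit set of a dynamical system, due to Milnor \cite{Mil85}, describes where orbits accumulate once a meager set of initial points is ignored.
For a one-dimensional cellular automaton (CA) it is a subshift \cite{DG19}, and one would like to know which subshifts arise.
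T\"orm\"a \cite{To20} found the optimal bound $\Sigma^0_3$ on their languages, together with several dynamical restrictions.
Undecidability results followed in \cite{De21,To21}.

Esnay, N\'u\~nez and T\"orm\"a \cite{ENT23} studied automata that act as the shift on their generic limit set.
They showed that this set is then chain mixing and $\Pi^0_2$.
Their main theorem \cite[Theorem~7.1]{ENT23} is a partial converse: a nonempty chain mixing subshift is obtained in this way if it is $\Delta^0_2$, or if it is $\Pi^0_2$ and contains a nonempty $\Pi^0_1$ subshift.
They asked for the exact class \cite[Open problem~8.1]{ENT23}.

In this article we give a simpler proof of that theorem.
It works for all nonempty chain mixing $\Pi^0_2$ subshifts (Theorem~\ref{thm:main}), so it also answers the question.
We know of no earlier proof of the theorem other than the original one.

The overall plan is that of \cite{ENT23}.
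A configuration is cut into segments, and each segment sends a periodic approximation of the subshift to the left.
When it learns that a better approximation is arriving from the right, it glues the two and disappears.
The difference is that here a segment applies one fixed map to consecutive blocks of its input, until one block makes it step aside.
It keeps no record of earlier blocks.
Two observations make this possible.
\begin{itemize}
\item
A single word of computable length can certify that the input comes from a better segment (Lemma~\ref{lem:witness}).
This replaces the ternary clock, the count of merge candidates and the analysis of false positives in \cite{ENT23}.
\item
Gluing does not require the incoming word to be in the language.
It is enough that the word can be \emph{reached} from the language within a fixed finite approximation, and gluing preserves this property (Lemma~\ref{lem:safe}).
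This replaces the two sequences of mixing SFTs and the two merging procedures, and it removes the side conditions.
\end{itemize}

Several ingredients are borrowed.
Sampling a periodic stream at a coprime rate comes from \cite{ENT23}.
So does gluing with the best available precision, which is used there in the $\Delta^0_2$ case.
Hellouin de Menibus and Sablik \cite{HS18} use computable paths of periodic orbits in a related way, to realize $\Pi_2$-computable connected sets of measures.
The segments are created by the walls-and-counters method of Delacourt, Poupet, Sablik and Theyssier \cite{DPST11}, developed in \cite{BDPST15,To21}, in which the younger of two colliding pairs of signals wins.
We use a variant without bouncing signals and prove it correct.
The proof of Theorem~\ref{thm:main} takes only the Baire category theorem and the usual simulation of Turing machines by CA for granted.

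Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:prelim} gives a criterion for identifying a generic limit set.
Section~\ref{sec:generic} builds the segments.
Section~\ref{sec:real} proves the theorem, and Section~\ref{sec:future} mentions what remains open.

\section{Definitions}
\label{sec:def}

Let $\A$ be a finite alphabet and $\N=\{0,1,\dots\}$.
Elements of $\A^\Z$ are \emph{configurations} and elements of $\A^\N$ are \emph{streams}.
A \emph{subword} is a finite block of consecutive letters.
For a nonempty word $u$ we write $u^\infty$ for the stream $uuu\cdots$.
Two words are \emph{conjugate} if one is a cyclic rotation of the other.
A \emph{cylinder} is the set of configurations with a prescribed word on a given interval.

The \emph{shift} is the map $\sigma(x)_i=x_{i+1}$, and a \emph{subshift} is a closed set $X\subset\A^\Z$ with $\sigma(X)=X$.
Its \emph{language} $\lang(X)$ consists of the subwords of its elements, and $\lang_j(X)=\lang(X)\cap\A^j$.
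We say that $X$ is $\Pi^0_2$ if there is a computable predicate $\phi$ with
\begin{equation}
\label{eq:pi2}
\lang(X)=\{w\in\A^* \mid \forall\alpha\in\N\ \exists\beta\in\N\ \phi(w,\alpha,\beta)\}.
\end{equation}
It is $\Delta^0_2$ if the complement of $\lang(X)$ has this form as well.

A word, stream or configuration is \emph{$j$-good} if its subwords of length at most $j$ all belong to $\lang(X)$.
The subshift $X$ is \emph{chain mixing} if for each $j\geq1$ the $j$-good configurations form a mixing subshift of finite type (SFT).
As $\lang_j(X)$ is finite, this gives the following property, which is all that we use.
\begin{enumerate}[label=(M)]
\item
For each $j\geq 1$ there is $N_j$ such that, for all $j$-good words $v,w$ of length at least $j$ and all $n\geq N_j$, some $g\in\A^n$ makes $vgw$ $j$-good.
\end{enumerate}

A \emph{cellular automaton} is a continuous map $f\colon\B^\Z\to\B^\Z$ that commutes with $\sigma$, or equivalently a map given by a local rule of finite radius.
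Let $\omega(x)$ be the set of accumulation points of the sequence $(f^t(x))_{t\in\N}$.
The \emph{realm} of a closed set $K$ is $\{x\mid\omega(x)\subset K\}$.
The \emph{generic limit set} $\gls(f)$ is the smallest closed set whose realm is comeager.
It is never empty.

\section{Preliminary results}
\label{sec:prelim}

We will identify the generic limit set through the following criterion.

\begin{lemma}
\label{lem:criterion}
Let $f$ be a CA on $\B^\Z$, let $X\subset\B^\Z$ be a nonempty subshift, and let $\Omega\subset\B^\Z$ be comeager.
Suppose that for all $k\in\N$ and $w\in\lang_{2k+1}(X)$, every cylinder $C$ contains a cylinder $C'$ such that each $x\in C'\cap\Omega$ satisfies
\begin{enumerate}[label=(\roman*)]
\item $f^t(x)_{[-k,k]}=w$ for some $t\geq k$;
\item $f^t(x)_{[-k,k]}\in\lang(X)$ for all large $t$.
\end{enumerate}
Then $\gls(f)=X$.
\end{lemma}

\begin{proof}
For fixed $k$ and $w$, the union of the cylinders $C'$ is open and dense.
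The intersection $G$ of $\Omega$ with these countably many unions is comeager.
For $x\in G$, condition (i) gives $X\subset\omega(x)$ and condition (ii) gives $\omega(x)\subset X$.
Thus the realm of $X$ is comeager.
If the realm of a closed set $K$ is comeager, then it meets $G$, so $K\supset X$.
\end{proof}

\section{Generic construction}
\label{sec:generic}

This section describes a CA $f$ that cuts a configuration into segments and cleans them.
One part of it, the \emph{work rule}, is left free until Section~\ref{sec:implement}.

Fix a letter $a\in\A$.
The alphabet $\B$ consists of an \emph{initialization symbol} $\I$ and of states with three layers.
The \emph{main layer} holds a letter of $\A$.
The \emph{work layer} holds a symbol from a finite set, which includes a blank and a \emph{start symbol}.
The \emph{signal layer} of cell $i$ lists the signals located in the real interval $[i,i+1)$.
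The signals are the following.
\begin{center}
\begin{tabular}{lcc}
signal & velocity & position at integer times\\
\hline
left wall $\lw$, right wall $\rw$ & $0$ & $\Z$\\
outer signal & $\pm3$ & $\Z$\\
inner signal & $\pm2$ & $\Z$\\
starter & $-2$ & $\Z$\\
marker & $0$ & $\frac12\Z$\\
killer & $\pm12$ & $\frac12\Z$
\end{tabular}
\end{center}
Any list is allowed, except that an outer and an inner signal of the same direction may not share a point.
We identify $\A$ with the states that have a blank work layer and no signals.

One step of $f$ has three phases.

\paragraph{Phase 1.}
An $\I$ in cell $p$ is replaced by the letter $a$ and six signals at the point $p$: the two walls, and an outer and an inner signal in each direction.
Only here do an outer and an inner signal of the same direction leave from the same point.

\paragraph{Phase 2.}
The signals move for one unit of time.
An outer signal blanks the work layer of every cell whose interior it enters.
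When signals meet, at any instant of the phase except the initial one, the following rules are applied simultaneously.
Signals created at a meeting take no part in it.
\begin{enumerate}[label=(R\arabic*)]
\item An outer signal destroys walls, starters, and inner signals of its own direction.
\item A killer destroys outer signals of its own direction.
\item A wall destroys inner signals and killers, and it stops starters.
\item Two outer signals of opposite directions create a marker.
\item A marker that is met by outer or inner signals is destroyed.
It creates a killer in the direction of each of these outer signals, and a killer in the direction opposite to each of these inner signals.
If it is met by two inner signals and no outer signal, it also creates a starter.
\end{enumerate}

\paragraph{Phase 3.}
The work layer is updated by the work rule.
The main layer is shifted left, except that a cell containing $\lw$ receives a letter chosen by the work rule.
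Finally, a starter located at a wall is removed and writes the start symbol in the cell to its right.
The work rule is a local rule subject to three conventions.
\begin{enumerate}[label=(W\arabic*)]
\item Two cells separated by a wall or an outer signal see each other's work layer as blank.
\item A cell may remove a $\lw$ at its left end or a $\rw$ at its right end. The work rule has no other effect on signals.
\item A cell that sees only blank work symbols stays blank and removes nothing. If it contains $\lw$, it receives the letter $a$.
\end{enumerate}

The positions in the table are preserved.
Indeed, outer signals meet at points of $\frac12\Z$, killers are created at such points at times in $\frac1{12}\Z$, and a starter continues the path of an inner signal.
The restriction on lists is preserved by (R1).
Since speeds are bounded, $f$ is a CA on a finite alphabet.
It acts on $\A^\Z$ as the shift.

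Let $\Omega$ be the comeager set of configurations with infinitely many $\I$'s in both directions.
If $x\in\Omega$ has consecutive $\I$'s at $p$ and $p+d$, the cells $p,\dots,p+d-1$ form a \emph{segment} of length $d$.
Its walls are the $\lw$ created at $p$ and the $\rw$ created at $p+d$.

\begin{lemma}
\label{lem:clean}
Let $x\in\Omega$ and consider a segment of length $d$.
At time $\lceil d/2\rceil$ its work layer holds the start symbol in the first cell and blanks elsewhere.
Its two walls are intact, no other signal of the segment remains, and none ever enters it from another segment.
Up to this time its first cell receives only the letter $a$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.75,yscale=0.7]
\draw (0,0)--(12,0);
\draw[line width=1.6pt] (0,0)--(0,6.3) (12,0)--(12,6.3);
\draw[thick] (0,0)--(10,3.333) (12,0)--(2,3.333) (6,0)--(1,1.667);
\draw[gray] (0,0)--(12,6) (12,0)--(6,3);
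\draw[double] (6,3)--(0,6);
\draw[very thick,dotted] (3,1)--(3,1.5) (6,2)--(6,3);
\draw[dashed] (3,1.5)--(0,1.75) (6,3)--(0,3.5) (6,3)--(12,3.5);
\node[below] at (0,0) {$\I$};
\node[below] at (12,0) {$\I$};
\node[below] at (6,0) {$O$};
\node at (4.8,1.25) {$R$};
\node at (7.5,1.1) {$L$};
\node at (3.8,2.2) {$r$};
\node at (9.6,1.6) {$l$};
\node at (3.6,5) {starter};
\end{tikzpicture}
\caption{Cleaning a segment, with time going up. Markers are dotted and killers are dashed. The outer signal $O$ was present in the initial configuration.}
\label{fig:clean}
\end{figure}

\begin{proof}
Let the segment occupy $[0,d]$.
We follow its signals as if there were no others, with arbitrary contents of the main layer.
We will see that only inner signals, killers and one starter reach $0$ or $d$, and that the walls are still there when they do.
By (R3) and induction on time, the signals of different segments then never interact, so this is the true evolution.

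Let $R$ and $r$ be the outer and inner signals sent right from $0$.
Let $L$ and $l$ be those sent left from $d$ (Figure~\ref{fig:clean}).
Apart from the two walls, all other signals start in $(0,d)$.
Walls, outer signals and inner signals are never created later.
The rules are left--right symmetric except for starters, which do not affect other signals.

\emph{Markers created by $R$.}
Suppose that $R$ meets a left-moving outer signal $O$ at the point $q$.
This happens at time $q/3$, and $O$ started at $2q$.
Hence $q\leq d/2$, with equality only if $O=L$.
No right-moving outer signal is behind $R$, and $R$ has destroyed all walls in $(0,q]$.
So $r$ reaches $q$ at time $q/2$, and the new marker is destroyed during $(q/3,q/2]$.

A left-moving inner signal that reaches $q$ in this period is behind $O$ at time $q/3$ and started at a point $\leq 2q$.
It cannot have started ahead of $O$, by (R1).
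So it started together with $O$, which means that the two signals are $l$ and $L$, and that it arrives at time $q/2$.
By (R5) we conclude:
\begin{enumerate}[label=($*$)]
\item The marker creates a left-moving killer by time $q/2$. Unless $O=L$, it creates nothing else.
\end{enumerate}

\emph{$R$ and $L$ meet.}
Only a right-moving killer created strictly behind $R$ can destroy it.
Since $R$ destroys each marker that it meets, the markers behind it are those it has created.
By ($*$), $R$ therefore survives until it reaches $d/2$, and symmetrically so does $L$.
They meet at time $d/6$.
After that, all right-moving outer signals are to the right of $d/2$ and all left-moving ones are to its left, so no more markers appear.
By the previous paragraph and its mirror image, the marker at $d/2$ is first met by $r$ and $l$, at time $d/4$.
It creates a starter.
This starter meets no outer signal and no wall until it reaches $0$ at time $d/2$.

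\emph{The other signals vanish.}
A left-moving outer signal that is not destroyed earlier meets $R$ at some point $q\leq d/2$.
It would reach $0$ at time $2q/3$.
The killer given by ($*$) meets no wall on its way and reaches $0$ by time $q/2+q/12<2q/3$, so it catches the outer signal first.
Thus no outer signal reaches $0$, or symmetrically $d$, and all are gone by time $d/3$.
Each marker was either created by $R$ or $L$, or it lay between them before they met.
So all markers are gone by time $d/4$.
Rule (R3) removes all killers by time $d/4+d/12$ and all inner signals by time $d/2$.

\emph{The work layer.}
By ($*$), its mirror image and (R5), every other starter originates strictly between $R$ and $L$, before they meet.
By (R1) it cannot leave this region, and it can only write there.
The cells crossed by $R$ or $L$ are blanked, and by (W1) and (W3) they stay blank until the starter from $d/2$ writes at step $\lceil d/2\rceil$.
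By time $d/6$ every cell has been crossed.
The first and last cells are crossed in the first step, before the work rule is ever applied.
So by (W2) and (W3) the two walls survive, and the first cell receives only $a$.
\end{proof}

\section{Realization of structure}
\label{sec:real}

\subsection{Statement and auxiliary results}

\begin{theorem}
\label{thm:main}
Let $X\subset\A^\Z$ be a nonempty chain mixing $\Pi^0_2$ subshift.
Then some CA $f$ over an alphabet $\B\supset\A$ satisfies $\gls(f)=X$ and $f|_X=\sigma|_X$.
\end{theorem}

Every $\Delta^0_2$ subshift is $\Pi^0_2$, so this contains both cases of \cite[Theorem~7.1]{ENT23}.
Nonemptiness is implicit there.

If only one letter occurs in $X$, a constant CA will do.
From now on we assume that at least two letters occur, and we fix $\phi$ as in \eqref{eq:pi2}.

Call a word or stream \emph{$j$-plausible} if, for each subword $v$ with $|v|\leq j$ and each $\alpha<j$, there is $\beta$ with $\phi(v,\alpha,\beta)$.
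Call it \emph{$j$-plausible at stage $s$} if these $\beta$ can be taken at most $s$.
The latter property is decidable for words and for periodic streams.
The first fact below is immediate.
The other two hold because there are finitely many words of bounded length.
\begin{enumerate}[label=(P\arabic*)]
\item $j$-good implies $j$-plausible, which implies $i$-plausible for all $i\leq j$.
\item For each $j$ and all large $s$, every $j$-plausible word is $j$-plausible at stage $s$.
\item For each $k$ there is $j\geq1$ such that $j$-plausible implies $k$-good.
\end{enumerate}

\begin{lemma}
\label{lem:periodic}
There is a computable sequence $(u_n)_{n\geq1}$ of pairwise non-conjugate, non-constant words of odd prime length such that
\begin{enumerate}[label=(\roman*)]
\item each $w\in\lang(X)$ occurs in $u_n^\infty$ for infinitely many $n$;
\item for each $k$, the stream $u_n^\infty$ is $k$-good for all large $n$.
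\end{enumerate}
\end{lemma}

\begin{proof}
For each pair $(w,j)$ with $j\geq\max(1,|w|)$, search for a stage $s$ and a non-constant word $u$ of odd prime length at least $j$, such that $u^\infty$ contains $w$ and is $j$-plausible at stage $s$.
Each search stops at its first success.
Run all searches in parallel and list the words found, skipping conjugates of words already listed.

If $w\in\lang(X)$, the search succeeds for every $j$.
Indeed, by (M) some $j$-good word $v$ of length at least $j$ contains $w$ and two distinct letters.
By (M) again, $vgv$ is $j$-good for some $g$ such that $|vg|$ is an odd prime, and $u=vg$ is a solution by (P1).
The solutions become arbitrarily long as $j$ grows, so the list is infinite and (i) holds.
Only finitely many pairs have second coordinate below a given $j$.
So $u_n^\infty$ is $j$-plausible for all large $n$, and (ii) follows from (P3).
\end{proof}

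Put $u_0=a$.
A \emph{piece of level $n$} is a subword of $u_n^\infty$, possibly empty, followed by at most $n$ arbitrary letters.
Let $Z_n$ be the set of words $z_0z_1\cdots z_n$ in which each $z_i$ is a piece of level $i$.
These will be all the words that segments of level at most $n$ can produce.
Subwords of pieces are pieces, so $Z_n$ is closed under taking subwords.
Membership in $Z_n$ is decidable uniformly in $n$.
Define
\[
\ell_0=1,\qquad \ell_n=2\ell_{n-1}+2|u_n|+n .
\]
Note that $\ell_n\geq 2n$.

\begin{lemma}
\label{lem:witness}
If $m>n$, then $u_m^\infty$ has a subword of length $\ell_n$ that is not in $Z_n$.
\end{lemma}

\begin{proof}
We use induction on $n$.
For $n=0$, the word $u_m$ contains a letter other than $a$.
Let $n\geq1$, write $\ell=\ell_{n-1}$ and $P=|u_n|$, and call the elements of $\A^\ell\setminus Z_{n-1}$ \emph{new}.
By the induction hypothesis, both $u_m^\infty$ and $u_n^\infty$ contain a new word.

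Suppose that all subwords of $u_m^\infty$ of length $\ell_n$ are in $Z_n$.
If $z_0\cdots z_n$ begins with a new word, then $z_n$ starts inside that word.
Hence each occurrence of a new word in $u_m^\infty$ is followed by a subword $v$ of $u_n^\infty$ of length $\ell_n-\ell-n=\ell+2P$.
Now $v$ itself contains a new word that starts among its first $P$ letters.
The subword of $u_n^\infty$ that follows this occurrence overlaps $v$ in at least $P$ letters and ends further to the right.
Repeating the argument, we find that $u_m^\infty$ ends with $u_n^\infty$.
Both words are non-constant and of prime length, so they are conjugate, which is a contradiction.
\end{proof}

\subsection{Filters}
\label{sec:filters}

We now describe, as a map on streams, what a segment is meant to do.
For $n\geq1$ let $b_n$ be the prefix of $u_n^\infty$ of length $\ell_n-n\geq n$.
For $v\in\A^n$, take the largest $j\leq n$ such that $b_ngv$ is $j$-plausible at stage $n$ for some $g\in\A^n$.
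Let $g_n(v)$ be the lexicographically first such $g$.
This word is computable from $n$ and $v$.
We also use \emph{block lengths} $K_n\geq\ell_n+n$, each a multiple of $|u_n|$.
They are chosen in Section~\ref{sec:implement}, and their values do not matter here.

\begin{definition}
The \emph{filter} of level $n\geq1$, with start time $t_0\geq0$ and delay $d\geq K_n$, is the following map $F\colon\A^\N\to\A^\N$.
Given $y$, let $t$ be the least element of $t_0+K_n\N$ with $y_{[t,t+\ell_n)}\notin Z_n$.
If there is none, then $F(y)=a^{t_0+d}u_n^\infty$.
Otherwise we say that $F$ \emph{opens} on $y$, and
\begin{equation}
\label{eq:filter}
F(y)=a^{t_0+d}\;u_n^{c}\,b_n\,g_n(v)\;z ,
\end{equation}
where $c=(t-t_0)/|u_n|$, $z=y_{[t+\ell_n,\infty)}$, and $v$ is the prefix of $z$ of length $n$.

The filter of level $0$ with start time $t_0\geq0$ and delay $d\geq1$ always opens, and it maps $y$ to $a^{t_0+d}y_{[t_0,\infty)}$.
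\end{definition}

An open filter thus passes its input on, delayed by $d$.
Filters are \emph{causal}: the first $T+1$ letters of $F(y)$ depend only on the first $T$ letters of $y$.

\begin{lemma}
\label{lem:open}
Let $F$ be a filter.
For all large $m$, if $y$ ends with $u_m^\infty$, then $F$ opens on $y$ and $F(y)$ ends with $u_m^\infty$.
\end{lemma}

\begin{proof}
We may assume that $F$ has level $n\geq1$.
Let $m>n$ be so large that the prime $|u_m|$ exceeds $K_n$.
Then $t_0+K_n\N$ meets every residue class modulo $|u_m|$ infinitely often.
So the word given by Lemma~\ref{lem:witness} occurs in $y$ at one of these positions.
\end{proof}

\begin{lemma}
\label{lem:safe}
For each $k$ there is $n_0$ with the following property.
Let $F_0,F_1,\dots$ be filters, and let $y^{(0)},y^{(1)},\dots$ be streams with $y^{(i)}=F_i(y^{(i+1)})$ for all $i$.
If $F_0$ has level at least $n_0$, start time $t_0$ and delay $d$, then $y^{(0)}$ is $k$-good from position $t_0+d$ on.
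\end{lemma}

\begin{proof}
Take $j$ from (P3).
Call a stream \emph{safe} if it is a suffix of a $j$-plausible stream that begins with a word of $\lang_j(X)$.
Safe streams are $k$-good, and their suffixes are safe.
For each of the finitely many $h\in\A^j$ that begin a safe stream, fix a $j$-plausible word $w_hh$ that begins with a word of $\lang_j(X)$.
Choose $n_0\geq j$ such that for all $n\geq n_0$ the stream $u_n^\infty$ is $j$-good, (P2) holds at stage $n$, and $n\geq N_j+\max_h|w_h|$.

\emph{Gluing preserves safety.}
Let $n\geq n_0$, and let $z$ be safe, with prefixes $h\in\A^j$ and $v\in\A^n$.
By (M), some word $g'$ of length $n-|w_h|$ joins $b_n$ to the first $j$ letters of $w_hh$ in a $j$-good way.
Each subword of $b_ng'w_hv$ of length at most $j$ lies in this $j$-good word, in $w_hh$, or in $v$.
So $b_ng'w_hv$ is $j$-plausible, and by (P2) it is so at stage $n$.
Since $|g'w_h|=n$, the definition of $g_n$ shows that $b_ng_n(v)v$ is $j$-plausible too.
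As $|b_n|,|v|\geq j$, the stream $u_n^cb_ng_n(v)z$ is $j$-plausible for every $c\geq0$.
It begins with a word of $\lang_j(X)$, so it is safe.

\emph{An invariant.}
We claim that every stream obtained from $a^\infty$ by finitely many filters can be written as $z_0z_1\cdots z_m$, where
\begin{itemize}
\item $z_i$ is a piece of level $i$ for $i<m$, and $z_m$ is a suffix of $u_m^\infty$;
\item if $m\geq n_0$, the \emph{tail} $z_{n_0}\cdots z_m$ is safe.
\end{itemize}
This holds for $a^\infty$.
It is preserved by deleting a prefix and by prepending $a$'s, and hence by filters of level $0$.
Apply a filter $F$ of level $n\geq1$ to such a stream $y$.
If $F$ does not open, then $F(y)=a^{t_0+d}u_n^\infty$ has the required form, since $u_n^\infty$ is safe when $n\geq n_0$.

Suppose that $F$ opens.
The word $y_{[t,t+\ell_n)}$ is not in $Z_n$, so $m>n$ and this word ends after $z_0\cdots z_n$.
Thus the stream $z$ in \eqref{eq:filter} is a suffix of $z_{n+1}\cdots z_m$.
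The word $u_n^cb_ng_n(v)$ is a piece of level $n$, so \eqref{eq:filter} gives a factorization of $F(y)$ whose pieces of levels $1,\dots,n-1$ are empty.
If $n<n_0$, its tail, when there is one, is a suffix of the old tail.
If $n\geq n_0$, then $z$ is safe, and so is the new tail $u_n^cb_ng_n(v)z$ by the previous step.
This proves the claim.

It also shows that for $n\geq n_0$ the stream $F(y)$ is safe from position $t_0+d$ on.
Finally, by causality, $y^{(0)}$ and $F_0\circ\dots\circ F_{T-1}(a^\infty)$ have the same first $T$ letters for every $T\geq1$.
The lemma follows.
\end{proof}

\subsection{Segments as filters}
\label{sec:implement}

The \emph{output} of a segment is the stream of main letters of its first cell at times $0,1,2,\dots$, where $\I$ counts as $a$.
Its \emph{input} is the output of the next segment on the right.
A segment has \emph{dissolved} when both of its walls have been removed.

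\begin{lemma}
\label{lem:implement}
One can choose the block lengths $K_n$, the work rule, and for each $d\geq1$ a filter $\Phi_d$ of delay $d$, so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every $n\geq1$ is the level of some $\Phi_d$, and $\Phi_1$ has level $0$.
\item In any $x\in\Omega$, a segment of length $d$ with input $y$ has output $\Phi_d(y)$.
\item If $\Phi_d$ opens on $y$, the segment dissolves. The work layer of a dissolved segment is blank forever.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The block machine.}
Let $\M$ be a Turing machine that treats an input word of length $K$ as follows.
It computes the exponent $n$ of $2$ in $K$.
If the first $\ell_n$ letters form a word of $Z_n$, it overwrites the whole input with copies of $u_n$.
Otherwise it replaces these $\ell_n$ letters by $b_ng_n(v)$, where $v$ consists of the next $n$ letters, and it puts a flag on the last letter of the input.

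Finding $n$ and copying $u_n$ can be done within the space of the input, using extra tracks.
Everything else involves only $n$ and the first $\ell_n+n$ letters, so it needs space bounded by a computable function of $n$.
For $n\geq1$ we can therefore compute an odd multiple $K_n\geq\ell_n+n$ of $2^n|u_n|$ such that $\M$ never leaves an input of length $K_n$.
We can also compute a bound $T_n$ on its running time on these inputs.

We describe the work rule from the state given by Lemma~\ref{lem:clean} onward.
On patterns that do not arise from this state it is arbitrary, subject to (W1)--(W3).

\emph{Setup.}
The start symbol launches a second Turing machine, whose tape is the work layer of the segment.
It ignores the main layer and runs for at least $2d$ steps.
It finds the exponent $n$ of $2$ in $d$ and, if $n\geq1$, tries to compute $K_n$ and $T_n$.
If there is enough room for this and $d\geq K_n+T_n+2$, the segment has level $n$.
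In all other cases it has level $0$.
All large odd multiples of $2^n$ get level $n$, which gives (i).

At level $0$ the machine erases its tape, returns to the first cell and opens the gate described below.
At level $n\geq1$ it erases its tape and marks the cell at distance $K_n/2$ from the last cell.
It then turns into a shuttle that bounces at unit speed between these two cells, and so visits the last cell every $K_n$ steps.

\emph{Blocks.}
From the first visit on, each letter that enters the last cell on the main layer is also copied to a track of the work layer, which moves left at unit speed.
Each visit of the shuttle begins a new block on this track.
Thus $y_{[t_0,\infty)}$ is cut into blocks of length $K_n$, for some $t_0\geq d$ that depends only on $d$.
As soon as a block is complete, a head of $\M$ is placed on it.
The head is carried along with the block and uses it as its tape, which a rule of radius $2$ can do.
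Since $d\geq K_n+T_n+2$, it halts before the block reaches the first cell.

\emph{The gate.}
While $\lw$ is present, the first cell receives on its main layer the letter arriving on this track, or $a$ if there is none.
Once it has received a flagged letter, the gate opens: $\lw$ is replaced by an eraser on the work layer.
The eraser moves right at unit speed and absorbs all the work symbols that it meets.
Like a wall, it hides the work layer on its right from the cells on its left.
At the last cell it removes $\rw$ and disappears.

\emph{Verification.}
By Lemma~\ref{lem:clean}, the segment contains no stray walls after time $d$.
So for $t\geq d$ the letter $y_t$ crosses the main layer unchanged, and it is due in the first cell at time $t+d$.
Its copy on the block track, as rewritten by $\M$, is due at the same time.
The output therefore consists of $a^{t_0+d}$, then the rewritten blocks up to and including the first flagged one, and then the rest of $y$.
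This is the filter of level $n$ with start time $t_0$ and delay $d$.
At level $0$ the gate opens after time $2d$, at a time that depends only on $d$, and we get a filter of level $0$.
This proves (ii).

The eraser is launched exactly when the filter opens.
The non-blank work symbols of any segment always lie between its $\lw$ or its eraser on the left and its $\rw$ on the right.
So they never enter another segment, and (iii) follows.
\end{proof}

\subsection{Proof of correctness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the CA of Section~\ref{sec:generic} with the work rule of Lemma~\ref{lem:implement}.
It acts as the shift on $\A^\Z\supset X$.
We verify the hypothesis of Lemma~\ref{lem:criterion}.
Let $k$, $w\in\lang_{2k+1}(X)$ and $C$ be given.
We may assume that $C$ prescribes exactly the cells of $[-N,N]$, with $N\geq k$.

Put $\I$ in the cells $-N-1$ and $N+1$.
This divides $[-N-1,N]$ into finitely many segments, which we call \emph{central}.
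By Lemma~\ref{lem:periodic} we can choose $m\geq1$ such that $w$ occurs in $u_m^\infty$, Lemma~\ref{lem:open} holds with this $m$ for the filters of all central segments, and $m$ is at least the number $n_0$ that Lemma~\ref{lem:safe} gives for $2k+1$.
Place a segment $S$ of level $m$ starting at cell $N+1$, and fill all remaining cells with $\I$.
Call the resulting configuration $x^*\in C\cap\Omega$.

In $x^*$, all segments to the right of $S$ have level $0$.
By causality the input of $S$ is $a^\infty$.
So its filter never opens, and its output ends with $u_m^\infty$.
Applying Lemma~\ref{lem:open} from right to left, we see that all central filters open, and so all central segments dissolve.
From then on the output of $S$ is simply shifted through $[-N,N]$.
Hence there is a time $T\geq k$ at which all central segments have dissolved and $f^T(x^*)_{[-k,k]}=w$.

By continuity of $f^T$, there is a cylinder $C'\subset C$ containing $x^*$ whose elements all have the same central segments, the same segment $S$, and the same word $f^T(x)_{[-N-1,N+1]}$.
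Let $x\in C'\cap\Omega$.
Then $f^T(x)_{[-k,k]}=w$, which is condition (i).
The central segments of $x$ have also dissolved by time $T$.
So for large $t$, the word $f^t(x)_{[-k,k]}$ is a subword of the output of $S$, at a position that tends to infinity with $t$.
By Lemma~\ref{lem:safe}, applied to $S$ and the segments on its right, this word is eventually in $\lang(X)$.
This is condition (ii), and therefore $\gls(f)=X$.
\end{proof}

\subsection{Corollaries}

The obstructions of \cite{ENT23}, which were not used above, turn the theorem into a characterization.

\begin{corollary}
A subshift $X$ satisfies $\gls(f)=X$ and $f|_X=\sigma|_X$ for some CA $f$ if and only if it is nonempty, chain mixing and $\Pi^0_2$.
\end{corollary}

\begin{proof}
If a CA acts as the shift on its generic limit set, then this set is chain mixing \cite[Proposition~4.5]{ENT23} and $\Pi^0_2$ \cite[Corollary~3.5 and Proposition~4.6]{ENT23}.
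The converse is Theorem~\ref{thm:main}.
\end{proof}

\section{Future work}
\label{sec:future}

Filters rely on information moving through the generic limit set.
They therefore say nothing about automata that act on it as the identity, and that question of \cite{ENT23} is left open, as are those on general SFTs and sofic shifts.
The construction also needs many auxiliary states.
For limit measures, such states can be removed under extra hypotheses \cite{HS18}, which suggests the following.

\begin{ask}
For which $X\subset\A^\Z$ does Theorem~\ref{thm:main} hold with $\B=\A$?
\end{ask}

\begin{thebibliography}{BDPST15}

\bibitem[BDPST15]{BDPST15}
L.~Boyer, M.~Delacourt, V.~Poupet, M.~Sablik and G.~Theyssier.
$\mu$-limit sets of cellular automata from a computational complexity perspective.
\emph{J. Comput. System Sci.} 81, 2015. arXiv:1309.6730.

\bibitem[Del21]{De21}
M.~Delacourt.
Rice's theorem for generic limit sets of cellular automata.
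arXiv:2106.07907, 2021.

\bibitem[DG19]{DG19}
S.~Djenaoui and P.~Guillon.
The generic limit set of cellular automata.
arXiv:1808.08716.

\bibitem[DPST11]{DPST11}
M.~Delacourt, V.~Poupet, M.~Sablik and G.~Theyssier.
Directional dynamics along arbitrary curves in cellular automata.
\emph{Theoret. Comput. Sci.} 412:3800--3821, 2011.

\bibitem[ENT23]{ENT23}
S.~J.~Esnay, A.~N\'u\~nez and I.~T\"orm\"a.
Arithmetical complexity of the language of generic limit sets of cellular automata.
\emph{J. Comput. System Sci.} 134:20--41, 2023.
Statement numbers refer to arXiv:2204.06215.

\bibitem[HS18]{HS18}
B.~Hellouin de Menibus and M.~Sablik.
Characterisation of sets of limit measures of a cellular automaton iterated on a random configuration.
\emph{Ergodic Theory Dynam. Systems} 38, 2018. arXiv:1301.1998.

\bibitem[Mil85]{Mil85}
J.~Milnor.
On the concept of attractor.
\emph{Comm. Math. Phys.} 99:177--195, 1985.

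\bibitem[T\"or20]{To20}
I.~T\"orm\"a.
Complexity of generic limit sets of cellular automata.
In \emph{AUTOMATA 2020}, Lecture Notes in Comput. Sci. 12286, pages 126--138, 2020.

\bibitem[T\"or21]{To21}
I.~T\"orm\"a.
Generically nilpotent cellular automata.
arXiv:2108.12925, 2021.

\end{thebibliography}

\end{document}
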